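\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}
\title[A short proof of Strichartz estimates on cones]
{A short proof of the Strichartz estimates for the Klein-Gordon equation on metric cones}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be the metric cone, of dimension $n\geq3$, over an arbitrary closed Riemannian manifold $Y$. We give a short proof of the global Strichartz estimates of Ben-Artzi, Cacciafesta, de Suzzoni and Zhang for the Klein-Gordon equation on $X$ with an inverse-square potential. Up to an elementary remainder, we factor the flow through a model propagator whose dispersion involves the wave equation on $Y$ only for very short times, so that conjugate points play no role. The argument also gives the estimates in their natural form at the endpoint $q=2$.
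\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction and main result}

The purpose of this paper is to give a simpler proof of the main theorem of Ben-Artzi, Cacciafesta, de Suzzoni and Zhang \cite{BCSZ}, which concerns the Klein-Gordon flow on a cone.

\subsection{The setting and earlier work}
Fix a closed Riemannian manifold $(Y,h)$ of dimension $n-1\geq2$ and equip $X=(0,\infty)_r\times Y$ with the metric $g=dr^2+r^2h$. All Laplacians are nonnegative. Given a real function $V_0\in C^\infty(Y)$, put
\[
\kappa=\frac{n-2}2,\qquad P=\big(\Delta_h+V_0+\kappa^2\big)^{1/2}.
\]
We assume throughout that the operator under the root is strictly positive, and we write $\nu_0>0$ for the lowest eigenvalue of $P$. We denote by $\LL_V$ the Friedrichs extension from $C_c^\infty(X)$ of $\Delta_g+V$, where $V=r^{-2}V_0(y)$, and we set $\|f\|_{H^s}=\|(1+\LL_V)^{s/2}f\|_{L^2(X)}$. The equation under study is
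\begin{equation}\label{KG}
\partial_t^2u+\LL_Vu+u=F,\qquad u(0)=u_0,\quad \partial_tu(0)=u_1 .
\end{equation}

The functional calculus on $X$ goes back to Cheeger and Taylor \cite{CT}. For general $Y$, Strichartz estimates were obtained by Zhang and Zheng for the Schr\"odinger and wave equations \cite{ZZ1,ZZ2}, and in \cite{BCSZ} for \eqref{KG}. These papers follow the method of Hassell and Zhang \cite{HZ}, which rests on the microlocal description of the spectral measure (see \cite{GHS}).

A second approach, closer to ours in its tools, is due to Jia and Zhang \cite{JZ1,JZ2}. They treat the Schr\"odinger and wave equations by combining the Cheeger--Taylor calculus with a parametrix on $Y$ up to time $\pi$. This requires an assumption on $Y$: conjugate radius greater than $\pi$ in \cite{JZ1}, and a non-focusing condition near the diagonal in \cite{JZ2}. Some assumption is unavoidable for pointwise bounds. Indeed, Taira \cite{Ta} showed that the Schr\"odinger dispersive estimate can fail on cones over small spheres, even on the diagonal. The loss caused by focusing is studied further in \cite{JZ3}.

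\subsection{Strichartz estimates for the Klein-Gordon equation}
We use the exponents of \cite{BCSZ}, except that the spatial exponent is called $p$, since $r$ is the radial variable. Define $p_0\in(\frac{2n}{n-2},\infty]$ by
\[
\frac1{p_0}=\max\Big\{\frac12-\frac{1+\nu_0}n,\,0\Big\}.
\]

\begin{definition}
Let $0\leq\theta\leq1$. The set $\Lambda_{s,\theta}$ consists of the pairs $(q,p)\in[2,\infty]\times[2,\infty)$ for which
\begin{equation}\label{adm}
\frac2q\leq(n-1+\theta)\Big(\frac12-\frac1p\Big),\qquad s=(n+\theta)\Big(\frac12-\frac1p\Big)-\frac1q .
\end{equation}
Its subset on which $p<p_0$ is denoted by $\Lambda_{s,\theta,\nu_0}$.
\end{definition}

We write $L^qL^p=L^q(\R;L^p(X))$ and $\la t\ra=(1+t^2)^{1/2}$. A prime on an exponent denotes its conjugate.

\begin{theorem}\label{main}
Let $n\geq3$, $s\geq0$ and $0\leq\theta,\tilde\theta\leq1$. Let $u$ solve \eqref{KG} with $u_0\in H^s$ and $u_1\in H^{s-1}$.

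\smallskip
$\mathrm{(i)}$ If $(q,p)\in\Lambda_{s,\theta,\nu_0}$ and $(\tilde q,\tilde p)\in\Lambda_{1-s,\tilde\theta,\nu_0}$, then
\begin{equation}\label{stri}
\|u\|_{L^qL^p}\lesssim\|u_0\|_{H^s}+\|u_1\|_{H^{s-1}}+\|F\|_{L^{\tilde q'}L^{\tilde p'}} .
\end{equation}
When $F=0$ the second pair is not needed.

\smallskip
$\mathrm{(ii)}$ If $F=0$ and $(2,p)\in\Lambda_{s,\theta,\nu_0}$, then
\begin{equation}\label{stri2}
\|(1+\Delta_g)^{-\frac{\gamma+\delta}2}u\|_{L^2L^p}\lesssim\|u_0\|_{H^{s_\theta-\gamma}}+\|u_1\|_{H^{s_\theta-\gamma-1}},
\end{equation}
where
\[
s_\theta=\frac{n+1+\theta}{2(n-1+\theta)},\quad \gamma=\frac1{n-1+\theta}+\frac1{n-1},\quad
\delta=n\Big(\frac{n-3+\theta}{2(n-1+\theta)}-\frac1p\Big).
\]
\end{theorem}

\begin{remark}
This contains all of \cite[Theorem 1.3]{BCSZ}. If $V\equiv0$, then $\nu_0=\kappa$ and $\Lambda_{s,\theta,\nu_0}=\Lambda_{s,\theta}$, so \eqref{stri} is the first part of that theorem. Its second part consists of \eqref{stri} for $q>2$ and of \eqref{stri2}; our $\gamma$ and $\delta$ are called $\alpha+\alpha_0$ and $\sigma(r)$ there. We obtain slightly more, since \eqref{stri} holds for $q=2$ also when $V\not\equiv0$.
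\end{remark}

We now compare the two proofs. The one in \cite{BCSZ} first treats $V=0$, starting from a pseudodifferential partition of the spectral measure constructed in \cite{ZZ1}. The potential is then added as a perturbation, in the manner of \cite{BPST}. That step uses local smoothing estimates, a separate argument for low angular modes, and a double endpoint inhomogeneous estimate, for which the microlocal pieces must be sorted according to the bicharacteristic flow.

None of these ingredients is used here. At unit frequency the solution is a superposition of the functions $r^{-\kappa}J_P(\lambda r)b(\lambda)$, with $b(\lambda)\in L^2(Y)$, and we proceed in three steps.
\begin{enumerate}
\item Away from the tip, $J_P$ equals $\sum_{k\in\Z}c(P-k)J_k$ up to a negligible error, where $c$ is a fixed Schwartz function.
\item We choose $w\geq|c|$ with Fourier transform supported in a small interval $(-\varepsilon,\varepsilon)$. The flow then factors through a model propagator $T(t)$ built from the operators $w(P-k)^{1/2}J_k$.
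\item By Neumann's addition formula, $T(t)T(\tau)^*$ is the free kernel of the \emph{Euclidean plane} integrated against $\cos(\sigma P)$ over $|\sigma|<\varepsilon$. The classical short-time Hadamard parametrix then gives the full dispersive estimate for $T$, whatever $Y$ is.
\end{enumerate}
The potential is merely a smooth lower order term of $P^2$, and low and high frequencies are covered by one estimate.

The device in (2) is borrowed from the theory of spectral clusters on compact manifolds \cite{Ho68,So}. The cancellation of boundary terms at $\pm\pi$ behind (1) has a counterpart in \cite{JZ1}, and the region near the tip is also treated separately in \cite{JZ1,JZ2}. What appears to be new is the factorization through $T$. Besides textbook facts on Bessel functions, oscillatory integrals and interpolation, we quote the Hankel representation \eqref{hankel}, the parametrix \eqref{hadamard}, and three abstract results: the Keel--Tao theorem, Blunck's multiplier theorem and the Christ--Kiselev lemma.

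Section \ref{sec:2} collects the facts about $J_\nu$ and $P$ that we need. The model propagator is studied in Section \ref{sec:3} and applied to the true flow in Section \ref{sec:4}. Section \ref{sec:5} contains standard material on Littlewood-Paley and Sobolev inequalities, and Section \ref{sec:6} completes the proof.

\section{Bessel functions and the wave kernel on the cross section}\label{sec:2}

\subsection{Separation of variables}
The Hankel transform $b\mapsto\int_0^\infty J_\nu(\lambda r)b(\lambda)\lambda\,d\lambda$ is unitary from $L^2(\lambda\,d\lambda)$ to $L^2(r\,dr)$ when $\nu\geq0$. Since $J_{-k}=(-1)^kJ_k$, the same is true for every integer order. We regard a function on $X$ as a function of $r$ with values in $L^2(Y)$. The formula
\begin{equation}\label{hankel}
f(r)=r^{-\kappa}\int_0^\infty J_P(\lambda r)\,b(\lambda)\,\lambda\,d\lambda
\end{equation}
defines a unitary map $b\mapsto f$ from $L^2(\lambda\,d\lambda;L^2(Y))$ onto $L^2(X)$, under which $\sqrt{\LL_V}$ is multiplication by $\lambda$; see \cite{CT} and \cite[Chapter 8, \S8]{Tay}. Here $J_P(x)$ acts as $J_\nu(x)$ on the eigenspace where $P=\nu$. In particular $\LL_V$ is injective, and it is homogeneous of degree $-2$ under dilations of $r$.

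\subsection{Reduction to integer orders}
Fix a real even function $\zeta\in C_c^\infty((-\pi,\pi))$ equal to $1$ on $[-\frac{3\pi}4,\frac{3\pi}4]$, and set
\begin{equation}\label{defR}
c(\xi)=\frac1{2\pi}\int\zeta(\sigma)e^{-i\xi\sigma}d\sigma,\qquad
R_\nu(x)=J_\nu(x)-\sum_{k\in\Z}c(\nu-k)J_k(x).
\end{equation}

\begin{lemma}\label{lem:bessel}
For every $N\geq0$ we have, uniformly in $\nu\geq\nu_0$,
\begin{align}
|J_\nu(x)|+|xJ_\nu'(x)|&\lesssim_N x^{\nu_0}(1+\nu)^{-N}, && 0<x\leq2,\label{small}\\
|R_\nu(x)|+|xR_\nu'(x)|&\lesssim_N x^{-N}(1+\nu)^{-N}, && x\geq\tfrac12.\label{large}
\end{align}
\end{lemma}

\begin{proof}
The power series of $J_\nu$ bounds the left side of \eqref{small} by $C(1+\nu)(x/2)^\nu/\Gamma(\nu+1)$, which proves \eqref{small}.

Let $\Phi(\sigma)=x\sin\sigma-\nu\sigma$. Schl\"afli's formula \cite[\S6.2]{W} reads
\[
J_\nu(x)=\frac1{2\pi}\int_{-\pi}^\pi e^{i\Phi}d\sigma-\frac{\sin\nu\pi}\pi\int_0^\infty e^{-x\sinh\tau-\nu\tau}d\tau=\frac1{2\pi}\int_{\mathcal C}e^{i\Phi}d\sigma,
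\]
where $\mathcal C$ is the broken line through $-\pi-i\infty$, $-\pi$, $\pi$ and $\pi-i\infty$. Because $e^{ix\sin\sigma}=\sum_kJ_k(x)e^{ik\sigma}$, the sum in \eqref{defR} equals $\frac1{2\pi}\int\zeta e^{i\Phi}d\sigma$. Extending $\zeta$ by zero to the vertical parts of $\mathcal C$, we obtain
\[
R_\nu^{(l)}(x)=\frac1{2\pi}\int_{\mathcal C}e^{i\Phi}(1-\zeta)(i\sin\sigma)^l\,d\sigma,\qquad l=0,1.
\]
On the support of $1-\zeta$ in $\mathcal C$, the number $\cos\sigma$ is real and at most $-1/\sqrt2$. Moreover $|\sin\sigma|\leq|\cos\sigma|$ and $|e^{i\Phi}|\leq1$ there. Hence, for $x\geq\frac12$,
\[
|\Phi'|=x|\cos\sigma|+\nu\gtrsim\max\{|\cos\sigma|,\,x,\,1+\nu\},\qquad |\Phi^{(m)}|\leq|\Phi'|\quad(m\geq2).
\]
Take $N$ to be an integer and integrate by parts $2N+3$ times along $\mathcal C$. No boundary terms appear, since the integrand is holomorphic near the corners and decays at infinity. The new integrand is bounded by
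\[
C_N|\cos\sigma|\,|\Phi'|^{-2N-3}\lesssim_N|\cos\sigma|^{-1}x^{-N-1}(1+\nu)^{-N}.
\]
As $|\cos\sigma|^{-1}$ is integrable on the support of $1-\zeta$, this gives \eqref{large}.
\end{proof}

\subsection{Short-time waves on the cross section}
Let $\chi_+^a(v)=v_+^a/\Gamma(a+1)$, continued analytically in $a$ as a distribution. Thus $(\chi_+^a)'=\chi_+^{a-1}$, and $\chi_+^{-1}$ is the Dirac mass. We use the Hadamard parametrix for the differential operator $P^2$ on the $(n-1)$-dimensional manifold $Y$; see \cite[\S17.4]{Ho3} and \cite[Chapters 2 and 3]{So}. There is $\varepsilon\in(0,1)$, smaller than the injectivity radius of $Y$, such that for $|\sigma|<\varepsilon$
\begin{equation}\label{hadamard}
\cos(\sigma P)(y,y')=\sum_{l=0}^{l_0}U_l(y,y')\,|\sigma|\,\chi_+^{\,l-n/2}\big(\sigma^2-d_h(y,y')^2\big)+O(1).
\end{equation}
The sum is finite, the $U_l$ are smooth, and the remainder is a bounded function of $(\sigma,y,y')$. We fix this $\varepsilon$. The parametrix is used only through the next lemma.

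\begin{lemma}\label{lem:had}
Let $B\geq1$. Let $\Psi\in C^\infty([0,\infty))$ be supported in $[0,\varepsilon^2)$, with $|\Psi^{(m)}|\leq B^m$ for $0\leq m\leq n$. Then
\[
\sup_{y,y'\in Y}\Big|\Big(\int_\R\Psi(\sigma^2)\cos(\sigma P)\,d\sigma\Big)(y,y')\Big|\lesssim B^\kappa .
\]
\end{lemma}

\begin{proof}
The operator is a Schwartz function of $P$, so its kernel is continuous and we may assume $d=d_h(y,y')>0$. The remainder in \eqref{hadamard} contributes $O(1)$. After the substitution $v=\sigma^2-d^2$, the $l$-th term contributes
\[
U_l(y,y')\,\la\chi_+^{-1-a},\Psi_d\ra,\qquad a=\kappa-l\in\tfrac12\Z,\quad\Psi_d(v)=\Psi(d^2+v).
\]
If $a<0$, then $\chi_+^{-1-a}$ is locally integrable and the pairing is $O(1)$. If $a\geq0$ is an integer, the pairing is $\pm\Psi_d^{(a)}(0)=O(B^a)$. If $a=m+\frac12$ with $m\geq0$ an integer, it is a constant times
\[
\int_0^\infty v^{-3/2}\big(\Psi_d^{(m)}(v)-\Psi_d^{(m)}(0)\big)dv .
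\]
This integral has modulus at most $B^m\int_0^\infty v^{-3/2}\min\{2,Bv\}\,dv\lesssim B^a$. In every case the bound is $O(B^\kappa)$.
\end{proof}

The function $c$ in \eqref{defR} involves times $\sigma$ well beyond $\varepsilon$. However, it has a majorant which does not.

\begin{lemma}\label{lem:w}
There is an even $\rho\in C_c^\infty((-\varepsilon,\varepsilon))$ such that the function $w(\xi)=\int\rho(\sigma)e^{i\sigma\xi}d\sigma$ satisfies
\begin{equation}\label{w}
w>0,\qquad w\geq|c|,\qquad C_w:=\sup_{\nu\in\R}\sum_{k\in\Z}w(\nu-k)<\infty .
\end{equation}
\end{lemma}

\begin{proof}
Take a nonzero even bump function which is nonnegative and supported in $(-\frac\varepsilon2,\frac\varepsilon2)$. Its Fourier transform is real, and positive on $[-1,1]$. A large multiple $\psi$ of the square of this transform is even and nonnegative, satisfies $\psi\geq1$ on $[-1,1]$, and has $\hat\psi\in C_c^\infty((-\varepsilon,\varepsilon))$.

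The function $c^*(\xi)=\max_{|\eta-\xi|\leq1}|c(\eta)|$ is even and rapidly decreasing. It is positive because $c$ is analytic and not identically zero. Put $w=c^**\psi$. Then $w>0$, $w\geq|c|$ and $\hat w\in C_c^\infty((-\varepsilon,\varepsilon))$. In particular $w$ is a Schwartz function, so $C_w<\infty$.
\end{proof}

\section{Dispersive estimates and $L^2$-estimates for a model propagator}\label{sec:3}

In this section and the next, $\omega$ is a smooth real function on $[\frac14,4]$ and $\mu\in[0,1]$ is a number such that
\begin{equation}\label{omega}
\tfrac14\leq\omega'\leq4,\qquad\omega''\geq\mu,\qquad|\omega^{(m)}|\leq C_m\quad(m\geq2).
\end{equation}
Implicit constants may depend on the $C_m$, but not otherwise on $\omega$ or $\mu$. We fix $\tilde\varphi\in C_c^\infty((\frac14,4);[0,1])$ equal to $1$ on $[\frac12,2]$, and we put
\[
D(t)=\la t\ra^{-1/2}\la\mu t\ra^{-1/2}.
\]
Note that $D(t)\geq\la t\ra^{-1}$.

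\subsection{The kernel in the Euclidean plane}
Up to a constant, the kernel of $\tilde\varphi^2e^{it\omega}$ as a radial Fourier multiplier on $\R^2$ is
\[
K_t(v)=\int e^{it\omega(\lambda)}\tilde\varphi(\lambda)^2J_0(\lambda\sqrt v)\,\lambda\,d\lambda,
\]
where $v\geq0$ is the squared distance. The following lemma is the usual dispersive estimate in $\R^{2+2m}$.

\begin{lemma}\label{lem:plane}
For all integers $m,N\geq0$,
\begin{align}
|K_t^{(m)}(v)|&\lesssim_m\la t\ra^{-m}D(t) &&\text{for all }v\geq0,\label{K1}\\
|K_t^{(m)}(v)|&\lesssim_{m,N}\la t\ra^{-N} &&\text{if }\sqrt v\leq|t|/8.\label{K2}
\end{align}
\end{lemma}

\begin{proof}
We have $\partial_v^mJ_0(\lambda\sqrt v)=(-\lambda^2/2)^m\mathcal J_m(\lambda\sqrt v)$, where $\mathcal J_m(x)=x^{-m}J_m(x)$ is a constant multiple of $\int_{-1}^1e^{ix\eta}(1-\eta^2)^{m-1/2}d\eta$. Hence $K_t^{(m)}$ is bounded, and we may assume $|t|\geq1$.

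If $\sqrt v\leq|t|/8$, the phase $t\omega(\lambda)+\eta\lambda\sqrt v$ has $\lambda$-derivative at least $|t|/8$ in modulus, and its higher derivatives are $O(|t|)$. Integration by parts gives \eqref{K2}, and with it \eqref{K1} in this region.

If $\sqrt v>|t|/8$, we use the expansion $\mathcal J_m(x)=\sum_\pm e^{\pm ix}a_\pm(x)$, in which $|a_\pm(x)|+|xa_\pm'(x)|\lesssim x^{-m-1/2}$ for $x\geq\frac1{32}$. The resulting amplitudes and their first $\lambda$-derivatives are $O(|t|^{-m-1/2})$. The phases $t\omega(\lambda)\pm\lambda\sqrt v$ have second derivative at least $\mu|t|$ in modulus. So \eqref{K1} is trivial when $\mu|t|\leq1$, and otherwise follows from van der Corput's lemma \cite[Chapter VIII, \S1]{St}.
\end{proof}

\subsection{The model propagator}
Let $\HH$ be the Hilbert space of square-summable sequences $\beta=(\beta_k)_{k\in\Z}$ in $L^2(\lambda\,d\lambda;L^2(Y))$. For $\beta\in\HH$ define a function on $X$ by
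\begin{equation}\label{defT}
T(t)\beta(r)=\one_{r\geq1}\,r^{-\kappa}\sum_{k\in\Z}w(P-k)^{1/2}\int e^{it\omega(\lambda)}\tilde\varphi(\lambda)J_k(\lambda r)\beta_k(\lambda)\,\lambda\,d\lambda .
\end{equation}

\begin{proposition}\label{prop:model}
For all $t,\tau\in\R$,
\begin{align}
\|T(t)\|_{\HH\to L^2(X)}&\lesssim1,\label{energy}\\
\|T(t)T(\tau)^*\|_{L^1(X)\to L^\infty(X)}&\lesssim\la t-\tau\ra^{-\kappa}D(t-\tau).\label{disp}
\end{align}
\end{proposition}

\begin{proof}
Let $I_k(r)$ be the integral in \eqref{defT}. Apply the Cauchy--Schwarz inequality in $k$ on each eigenspace of $P$, and then the unitarity of the Hankel transform of order $k$. Since $r^{-2\kappa}r^{n-1}=r$, we get
\[
\|T(t)\beta\|_{L^2(X)}^2\leq C_w\sum_k\int_0^\infty\|I_k(r)\|_{L^2(Y)}^2\,r\,dr\leq C_w\|\beta\|_\HH^2 .
\]

The operator $T(t)T(\tau)^*$ depends only on $t-\tau$, so we take $\tau=0$. Its kernel with respect to the volume of $X$ vanishes unless $r,r'\geq1$. For such $r,r'$ it is the kernel on $Y\times Y$ of
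\[
M=(rr')^{-\kappa}\int e^{it\omega(\lambda)}\tilde\varphi(\lambda)^2\sum_kw(P-k)J_k(\lambda r)J_k(\lambda r')\,\lambda\,d\lambda .
\]
Insert $w(P-k)=\int\rho(\sigma)e^{i\sigma P}e^{-ik\sigma}d\sigma$ and use Neumann's addition formula \cite[\S11.2]{W},
\[
\sum_kJ_k(\lambda r)J_k(\lambda r')e^{-ik\sigma}=J_0\Big(\lambda\sqrt{r^2+r'^2-2rr'\cos\sigma}\Big).
\]
The interchanges are justified by $\sum_kJ_k(x)^2=1$. As $\rho$ is even, we find
\[
M=(rr')^{-\kappa}\int_\R\Psi(\sigma^2)\cos(\sigma P)\,d\sigma,\qquad
\Psi(v)=\rho(\sqrt v)\,K_t\big(r^2+r'^2-2rr'\cos\sqrt v\big).
\]
Both $\rho(\sqrt v)$ and $\cos\sqrt v$ are smooth on $[0,\infty)$, again by evenness. When $\Psi$ is differentiated, each derivative falling on $K_t$ comes with a factor $O(rr')$.

\emph{Case 1: $|t|\leq16rr'$.} Then $B=17rr'/\la t\ra\geq1$, and \eqref{K1} gives $|\Psi^{(m)}|\lesssim D(t)B^m$ for $m\leq n$. By Lemma \ref{lem:had}, the kernel of $M$ is bounded by a constant times
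\[
(rr')^{-\kappa}B^\kappa D(t)\lesssim\la t\ra^{-\kappa}D(t).
\]

\emph{Case 2: $|t|>16rr'$.} Since $r,r'\geq1$, we have $r+r'\leq2rr'\leq|t|/8$, so \eqref{K2} applies. It gives $|\Psi^{(m)}|\lesssim_N|t|^{n-N}$ for $m\leq n$ and all $N$. Lemma \ref{lem:had} with $B=1$ shows that the kernel of $M$ is $O(|t|^{n-N})$, which is more than enough.
\end{proof}

\section{Strichartz estimates at unit frequency}\label{sec:4}

\subsection{Abstract Strichartz estimates}
We use the theorem of Keel and Tao in the following form.

\begin{proposition}[{\cite[Theorem 1.2]{KT}}]\label{prop:KT}
Let $\HH$ be a Hilbert space and $A,\alpha>0$. Suppose that the operators $T(t):\HH\to L^2(X)$ satisfy
\[
\|T(t)\|\lesssim1,\qquad\|T(t)T(\tau)^*\|_{L^1\to L^\infty}\lesssim A\la t-\tau\ra^{-\alpha}.
\]
If $2\leq q\leq\infty$, $2\leq p<\infty$ and $\frac1q\leq\alpha(\frac12-\frac1p)$, then $\|T(t)\beta\|_{L^qL^p}\lesssim A^{\frac12-\frac1p}\|\beta\|_\HH$.
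\end{proposition}

The statement in \cite{KT} has $A=1$ and holds on any measure space. The general case follows on multiplying the measure by $A$ and $T$ by $A^{-1/2}$.

\subsection{From the model to the flow}

\begin{proposition}\label{prop:unit}
Assume \eqref{omega} and let $(q,p)\in\Lambda_{s,\theta,\nu_0}$. If $f=\one_{[1/2,2]}(\sqrt{\LL_V})f$, then
\begin{equation}\label{unit}
\big\|e^{it\omega(\sqrt{\LL_V})}f\big\|_{L^qL^p}\lesssim\mu^{-\frac\theta2(\frac12-\frac1p)}\|f\|_{L^2}.
\end{equation}
The value $\mu=0$ is allowed when $\theta=0$, and the power of $\mu$ is then read as $1$.
\end{proposition}

\begin{proof}
Write $f$ as in \eqref{hankel}, with $b$ supported in $[\frac12,2]$, and set
\[
\beta_k=c(P-k)\,w(P-k)^{-1/2}\,b .
\]
Since $|c|^2/w\leq w$, we have $\|\beta\|_\HH^2\leq C_w\|f\|_{L^2}^2$. By \eqref{defR} and \eqref{defT},
\begin{equation}\label{factor}
e^{it\omega(\sqrt{\LL_V})}f=T(t)\beta+\int_{1/2}^2e^{it\omega(\lambda)}E(\lambda)b(\lambda)\,\lambda\,d\lambda,
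\end{equation}
where $E(\lambda)$ sends $\psi\in L^2(Y)$ to the function
\[
E(\lambda)\psi(r)=r^{-\kappa}\big(\one_{r<1}J_P(\lambda r)+\one_{r\geq1}R_P(\lambda r)\big)\psi .
\]

From $\la\mu t\ra^{-1/2}\leq\la\mu t\ra^{-\theta/2}\leq(\mu\la t\ra)^{-\theta/2}$ we get $\la t\ra^{-\kappa}D(t)\leq\mu^{-\theta/2}\la t\ra^{-(n-1+\theta)/2}$. Propositions \ref{prop:model} and \ref{prop:KT} therefore bound $\|T(t)\beta\|_{L^qL^p}$ by the right side of \eqref{unit}.

It remains to estimate the integral in \eqref{factor}. By elliptic regularity and Sobolev embedding, $(1+P)^{-n}$ maps $L^2(Y)$ to $L^\infty(Y)$. So Lemma \ref{lem:bessel} gives, for $\frac12\leq\lambda\leq2$, the pointwise bound
\[
|E(\lambda)\psi|+|E'(\lambda)\psi|\lesssim\big(\one_{r<1}r^{\nu_0-\kappa}+\one_{r\geq1}r^{-n}\big)\|\psi\|_{L^2(Y)} .
\]
The function in parentheses lies in $L^p(X)$ exactly when $\frac1p>\frac{\kappa-\nu_0}n$, which is our assumption $p<p_0$. Thus $E(\lambda)$ and $E'(\lambda)$ are uniformly bounded from $L^2(Y)$ to $L^p(X)$. Put
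\[
S(t,\lambda)=\int_{1/2}^\lambda e^{it\omega(\xi)}b(\xi)\,\xi\,d\xi .
\]
Then $\|S(\cdot,\lambda)\|_{L^q(\R;L^2(Y))}\lesssim\|f\|_{L^2}$, uniformly in $\lambda$. For $q=2$ this follows from Plancherel's theorem and $\omega'\geq\frac14$, for $q=\infty$ from the Cauchy--Schwarz inequality, and for the other $q$ from H\"older's inequality. After an integration by parts, the integral in \eqref{factor} equals
\[
E(2)S(t,2)-\int_{1/2}^2E'(\lambda)S(t,\lambda)\,d\lambda .
\]
Its $L^qL^p$ norm is thus $O(\|f\|_{L^2})$. Since $\mu\leq1$, this proves \eqref{unit}.
\end{proof}

\section{Littlewood-Paley and Sobolev estimates}\label{sec:5}

The arguments of this section are standard, and Littlewood-Paley inequalities on cones can be found in \cite{ZZ2,JZ1}. We give proofs so as not to depend on kernel constructions on $X$.

\subsection{The Littlewood-Paley inequality}
Fix $\varphi\in C_c^\infty((\frac12,2);[0,1])$ with $\sum_{j\in\Z}\varphi(2^{-j}\lambda)=1$ for $\lambda>0$, and write $f_j=\varphi(2^{-j}\sqrt{\LL_V})f$.

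We add the tip to $X$ and denote the length distance by $d$. Every ball $B(z,\varrho)$ has volume comparable to $\varrho^n$. Indeed, by dilation we may assume that $z$ is the tip, where the claim is clear, or lies in $\{r=1\}$. In the second case it follows from the compactness of $Y$ when $\varrho\leq2$, and from $\{r<\varrho-1\}\subset B(z,\varrho)\subset\{r<\varrho+1\}$ when $\varrho>2$. On such a space the following special case of Blunck's theorem holds; see also \cite{KU}.

\begin{proposition}[{\cite[Theorem 1.1]{Bl}}]\label{prop:blunck}
Let $L$ be an injective nonnegative self-adjoint operator on $L^2(X)$, and let $2<p_1<\infty$. Suppose that for some $c_0>0$, all $t>0$ and all $z,z'\in X$,
\begin{equation}\label{GGE}
\big\|\one_{B(z,\sqrt t)}e^{-tL}\one_{B(z',\sqrt t)}\big\|_{L^{p_1'}\to L^{p_1}}\lesssim t^{-n(\frac12-\frac1{p_1})}e^{-c_0d(z,z')^2/t}.
\end{equation}
Then, for $p_1'<p<p_1$,
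\begin{equation}\label{mult}
\|m(L)\|_{L^p\to L^p}\lesssim\max_{0\leq l\leq n}\ \sup_{\lambda>0}|\lambda^lm^{(l)}(\lambda)|.
\end{equation}
\end{proposition}

\begin{proposition}\label{prop:LP}
The operator $L=\LL_V$ satisfies \eqref{mult} for $p_0'<p<p_0$. Moreover, for $2\leq p<p_0$ and $f\in L^2(X)$,
\begin{equation}\label{LP}
\|f\|_{L^p}^2\lesssim\sum_{j\in\Z}\|f_j\|_{L^p}^2 .
\end{equation}
\end{proposition}

\begin{proof}
Let $2<p<p_0$. Apply Proposition \ref{prop:unit} with $\omega(\lambda)=\lambda$, $\theta=0$ and $q=\infty$. The flow is continuous in $L^2$, so by Fatou's lemma the bound holds at $t=0$. After a dilation it reads $\|f_j\|_{L^p}\lesssim2^{jn(\frac12-\frac1p)}\|f_j\|_{L^2}$. Hence
\begin{equation}\label{heat}
\|e^{-t\LL_V}\|_{L^2\to L^p}\lesssim\sum_j2^{jn(\frac12-\frac1p)}e^{-t4^{j-1}}\lesssim t^{-\frac n2(\frac12-\frac1p)} .
\end{equation}
By duality and the semigroup law,
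\begin{equation}\label{heat2}
\|e^{-t\LL_V}\|_{L^{p'}\to L^p}\lesssim t^{-n(\frac12-\frac1p)}.
\end{equation}

Off-diagonal decay comes from Davies' argument \cite{Da}. Let $Q_V$ be the quadratic form of $\LL_V$. For $f\in C_c^\infty(X)$,
\[
Q_V(f)=\int_0^\infty\Big(\|\partial_r(r^\kappa f)\|_{L^2(Y)}^2+r^{-2}\|P\,r^\kappa f\|_{L^2(Y)}^2\Big)r\,dr\geq\nu_0^2\|r^{-1}f\|_{L^2}^2 .
\]
This inequality and its analogue for $V=0$ show that $Q_V$ is comparable to $Q_0(f)=\|\nabla f\|_{L^2}^2$. The two forms thus have the same domain, which is preserved by multiplication by bounded Lipschitz functions. If $\psi$ is such a function, real-valued, and $v=e^{-t\LL_V}f$, then
\[
\frac12\frac d{dt}\|e^\psi v\|_{L^2}^2=-Q_V(e^\psi v)+\big\||\nabla\psi|e^\psi v\big\|_{L^2}^2\leq\|\nabla\psi\|_{L^\infty}^2\|e^\psi v\|_{L^2}^2 .
\]
For balls $B,B'$ at distance $\varrho$ from each other, choose $\psi=\frac\varrho{2t}\min\{d(\cdot,B'),\varrho\}$ and integrate over $[0,t]$. This gives
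\[
\|\one_Be^{-t\LL_V}\one_{B'}\|_{L^2\to L^2}\leq e^{-\varrho^2/4t}.
\]
Interpolation with \eqref{heat2} yields \eqref{GGE} for every $2<p_1<p_0$, and \eqref{mult} follows.

Now let $2\leq p<p_0$ and $G\in L^2\cap L^{p'}$, and put $\tilde G_j=\tilde\varphi(2^{-j}\sqrt{\LL_V})G$. By \eqref{mult}, all finite sums $\sum\pm\tilde G_j$ are bounded in $L^{p'}$ by $C\|G\|_{L^{p'}}$. Since $p'\leq2$, the inequalities of Minkowski and Khintchine give
\[
\Big(\sum_j\|\tilde G_j\|_{L^{p'}}^2\Big)^{1/2}\leq\Big\|\Big(\sum_j|\tilde G_j|^2\Big)^{1/2}\Big\|_{L^{p'}}\lesssim\|G\|_{L^{p'}} .
\]
As $\la f,G\ra=\sum_j\la f_j,\tilde G_j\ra$, we obtain \eqref{LP} by duality.
\end{proof}

\subsection{Comparison with the free Laplacian}
This subsection is not needed for \eqref{stri}. It serves only to rewrite the endpoint estimate in the form \eqref{stri2}. The first proof below is the usual semigroup proof of the Sobolev inequality (compare \cite{Va}), and the second is Stein's interpolation with imaginary powers.

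\begin{lemma}\label{lem:sob}
$\mathrm{(i)}$ If $1<p_1<p_2<\infty$ and $\delta=n(\frac1{p_1}-\frac1{p_2})$, then $(1+\Delta_g)^{-\delta/2}$ is bounded from $L^{p_1}$ to the Lorentz space $L^{p_2,p_1}\subset L^{p_2}$.

$\mathrm{(ii)}$ If $\frac{2n}{n-2}\leq p<p_0$, $0\leq\gamma\leq2$ and $f\in L^2$, then
\[
\|(1+\Delta_g)^{-\gamma/2}f\|_{L^p}\lesssim\|(1+\LL_V)^{-\gamma/2}f\|_{L^p}.
\]
\end{lemma}

\begin{proof}
(i) For $V=0$ we have $p_0=\infty$. Interpolating between \eqref{mult} and \eqref{heat2}, we get
\[
\|e^{-t\Delta_g}\|_{L^{p_1}\to L^{p_3}}\lesssim t^{-\frac n2(\frac1{p_1}-\frac1{p_3})},\qquad1<p_1\leq p_3<\infty .
\]
Fix $p_3>p_2$, let $\|f\|_{L^{p_1}}=1$, and split the integral
\[
\Gamma(\delta/2)(1+\Delta_g)^{-\delta/2}f=\int_0^\infty t^{\delta/2-1}e^{-t}e^{-t\Delta_g}f\,dt
\]
at $t=t_0$. The first part is $O(t_0^{\delta/2})$ in $L^{p_1}$, and the second is $O\big(t_0^{-\frac n2(\frac1{p_2}-\frac1{p_3})}\big)$ in $L^{p_3}$. By Chebyshev's inequality, the modulus of the sum exceeds $t_0^{-n/(2p_2)}$ on a set of measure $O(t_0^{n/2})$. Since $t_0$ is arbitrary, the operator is of weak type $(p_1,p_2)$. Real interpolation, with $\delta$ fixed, gives (i).

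(ii) We have $p'\leq\frac{2n}{n+2}<\frac n2$ and $V\in L^{n/2,\infty}$. So (i) with $\delta=2$ and H\"older's inequality in Lorentz spaces show that $V(1+\Delta_g)^{-1}$ is bounded on $L^{p'}$.

Put $v=(1+\LL_V)^{-\gamma/2}f$. Smooth spectral cutoffs are uniformly bounded on $L^p$ by \eqref{mult}, so by Fatou's lemma we may assume that $v$ has bounded spectral support for $\LL_V$. For $G\in L^2\cap L^{p'}$, the function
\[
\Phi(z)=e^{z^2}\big\la(1+\LL_V)^zv,\,(1+\Delta_g)^{-\bar z}G\big\ra
\]
is bounded and continuous on $0\leq\operatorname{Re}z\leq1$ and holomorphic inside. Let $v_\tau=(1+\LL_V)^{i\tau}v$ and $G_\tau=(1+\Delta_g)^{i\tau}G$. Since $Q_V$ and $Q_0$ have the same domain,
\[
\Phi(i\tau)=e^{-\tau^2}\la v_\tau,G_\tau\ra,\qquad
\Phi(1+i\tau)=e^{(1+i\tau)^2}\big\la v_\tau,\,G_\tau+V(1+\Delta_g)^{-1}G_\tau\big\ra .
\]
By \eqref{mult}, $\|v_\tau\|_{L^p}\lesssim\la\tau\ra^n\|v\|_{L^p}$ and $\|G_\tau\|_{L^{p'}}\lesssim\la\tau\ra^n\|G\|_{L^{p'}}$. The three lines theorem now gives $|\Phi(\gamma/2)|\lesssim\|v\|_{L^p}\|G\|_{L^{p'}}$, which is (ii).
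\end{proof}

\section{The proof of Theorem \ref{main}}\label{sec:6}

Throughout this section $\Omega=(1+\LL_V)^{1/2}$, so that
\begin{equation}\label{duhamel}
u(t)=\cos(t\Omega)u_0+\frac{\sin(t\Omega)}\Omega u_1+\int_0^t\frac{\sin((t-\tau)\Omega)}\Omega F(\tau)\,d\tau .
\end{equation}

\subsection{Homogeneous Strichartz estimates}
Let $(q,p)\in\Lambda_{s,\theta,\nu_0}$ and $a=\frac12-\frac1p$. For $j\in\Z$ put
\[
\mu_j=\la2^j\ra^{-2},\qquad\tau_j=4^j\la2^j\ra^{-1},\qquad\omega_j(\lambda)=\tau_j^{-1}\sqrt{1+4^j\lambda^2}.
\]
Then
\[
\omega_j'(\lambda)=\frac\lambda{(\mu_j+(1-\mu_j)\lambda^2)^{1/2}},\qquad
\omega_j''(\lambda)=\frac{\mu_j}{(\mu_j+(1-\mu_j)\lambda^2)^{3/2}} .
\]
Since $0<\mu_j<1$, the function $\omega_j$ satisfies \eqref{omega} with $\mu=\mu_j/64$ and with constants $C_m$ independent of $j$. Dilating $r$ by $2^j$ and $t$ by $\tau_j$, we deduce from Proposition \ref{prop:unit} that
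\begin{align*}
\|e^{it\Omega}f_j\|_{L^qL^p}&\lesssim2^{jna}\,\tau_j^{-1/q}\,\mu_j^{-\theta a/2}\|f_j\|_{L^2}\\
&=2^{j(na-\frac2q)}\la2^j\ra^{\theta a+\frac1q}\|f_j\|_{L^2}\leq\la2^j\ra^s\|f_j\|_{L^2}.
\end{align*}
The last step uses $na\geq2/q$, a consequence of \eqref{adm}. As $q\geq2$, \eqref{LP} and Minkowski's inequality give
\begin{equation}\label{hom}
\|e^{\pm it\Omega}f\|_{L^qL^p}^2\lesssim\sum_j\|e^{it\Omega}f_j\|_{L^qL^p}^2\lesssim\|f\|_{H^s}^2 .
\end{equation}
In view of \eqref{duhamel}, this is \eqref{stri} for $F=0$.

\subsection{Inhomogeneous Strichartz estimates}
Compose \eqref{hom} with the dual of the same estimate for $(\tilde q,\tilde p)\in\Lambda_{1-s,\tilde\theta,\nu_0}$. We obtain, uniformly in $\eta>0$,
\begin{equation}\label{TT}
\Big\|\int_\R\Omega^{-1}e^{\pm i(t-\tau)\Omega}e^{-\eta\LL_V}F(\tau)\,d\tau\Big\|_{L^qL^p}\lesssim\|F\|_{L^{\tilde q'}L^{\tilde p'}} .
\end{equation}
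By \eqref{heat}, the factor $e^{-\eta\LL_V}$ makes the kernel in $(t,\tau)$ a continuous family of bounded operators $L^{\tilde p'}\to L^p$. For such a kernel, the Christ--Kiselev lemma \cite{CK} states that the bound persists when the integral is restricted to $\tau<t$, provided that $\tilde q'<q$.

This condition can fail only if $q=\tilde q=2$. But $q=2$ in \eqref{adm} forces $s>\frac12$, and $\tilde q=2$ forces $1-s>\frac12$, so that case does not occur. Applying the lemma to $F\one_{\tau>0}$, and reversing time to treat $t<0$, we may replace $\int_\R$ by $\int_0^t$ in \eqref{TT}.

By the dual estimate, the Duhamel term in \eqref{duhamel} belongs to $H^s\subset L^2$ for each $t$. We can therefore let $\eta\to0$ and use Fatou's lemma. This proves \eqref{stri}.

\subsection{The Strichartz estimates \eqref{stri2}}
Let $(2,p)\in\Lambda_{s,\theta,\nu_0}$ and $p_\theta=\frac{2(n-1+\theta)}{n-3+\theta}$. By \eqref{adm},
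\[
\frac{2n}{n-2}\leq p_\theta\leq p<p_0 .
\]
Hence $(2,p_\theta)\in\Lambda_{s_\theta,\theta,\nu_0}$. Also $\delta=n(\frac1{p_\theta}-\frac1p)\geq0$ and $0<\gamma\leq1$. The two parts of Lemma \ref{lem:sob} (the first is unnecessary if $\delta=0$) give
\[
\|(1+\Delta_g)^{-\frac{\gamma+\delta}2}u\|_{L^2L^p}\lesssim\|(1+\Delta_g)^{-\frac\gamma2}u\|_{L^2L^{p_\theta}}\lesssim\|\Omega^{-\gamma}u\|_{L^2L^{p_\theta}} .
\]
The function $\Omega^{-\gamma}u$ solves \eqref{KG} with $F=0$ and data $\Omega^{-\gamma}u_0$, $\Omega^{-\gamma}u_1$. Applying \eqref{stri} to it with the pair $(2,p_\theta)$ yields \eqref{stri2}. The proof of Theorem \ref{main} is complete. \qed

\begin{remark}
Proposition \ref{prop:unit} also applies to $\omega(\lambda)=\lambda$ with $\theta=0$, and to $\omega(\lambda)=\lambda^2/2$ with $\theta=\mu=1$. Together with \eqref{LP} and scaling, it therefore gives the homogeneous Strichartz estimates for the wave and Schr\"odinger equations on $X$ proved in \cite{ZZ2} and \cite{ZZ1}.
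\end{remark}

\end{document}
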